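\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Problem}{Problem}
\newtheorem{Propo}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Wb}{W^{\mathrm b}}
\newcommand{\Wm}{W^{\mathrm m}}

\begin{document}
\title{A Short Proof of Weighted Sum Rate Duality for Cognitive Radio MIMO Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the weighted sum rate problem for a multiple input multiple output (MIMO) broadcast channel (BC) with a power budget and interference limits. A theorem of Zhang, Xin, and Liang states that the constraints can be merged into one, that the merged problem is dual to a multiple access channel (MAC) problem, and that an iteration on the merging coefficients reaches the global optimum. We give an elementary, self-contained proof. First, the BC and MAC objectives are the two partial maxima of a single function, so their optimal values agree. Next, this common value lies between two smooth functions that touch it, so it is differentiable in the coefficients. Its first order condition is then feasibility for the original problem. The same two bounds prove convergence of the iteration, even with a small constant step size.
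\end{abstract}

\begin{IEEEkeywords}
BC-MAC duality, broadcast channel, cognitive radio, MIMO, weighted sum rate.
\end{IEEEkeywords}

\section{Introduction}

A cognitive radio (CR) base station serves secondary users (SUs) while limiting the power that reaches primary users (PUs). Choosing its transmit covariances is a non-convex problem with several linear constraints. Zhang, Xin, and Liang \cite{ZXL} reduced it to a sequence of convex MAC problems. The purpose of this paper is to prove their result by a shorter route.

\subsection{System Model and Problem Formulation}

The base station has $N_t$ antennas and each of the $K$ SUs has $N_r$. SU$_i$ receives $y_i=H_ix+z_i$, where the noise is white Gaussian with variance $\sigma^2$. Replacing $H_i$ by $H_i/\sigma$, we take $\sigma=1$. For $Y\succeq0$ and $Z\succ0$, let
\[
\rho(Y,Z):=\log|Z+Y|-\log|Z|.
\]
Since $\rho(XX^\dag,Z)=\log|I+X^\dag Z^{-1}X|$, this function is nonincreasing in $Z$. If $X\ne0$, adding a positive definite matrix to $Z$ lowers it strictly.

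Let $Q=(Q_1,\dots,Q_K)$, with $Q_i\succeq0$, be the transmit covariances. We always write $S=\sum_iQ_i$. If SU$_i$ has position $\pi(i)$ in the dirty paper encoding order, the rates and their best weighted sum are
\[
r_i^{\mathrm b}=\rho\Big(H_iQ_iH_i^\dag,\ I+\sum_{k:\,\pi(k)>\pi(i)}H_iQ_kH_i^\dag\Big),
\qquad \Wb(Q):=\max_\pi\sum_iw_ir_i^{\mathrm b}.
\]
Users of weight zero can be switched off, so we assume $w_1\ge\dots\ge w_K>0$. We also exclude the trivial case in which all $H_i$ vanish.

\begin{Problem}[Main Problem]\label{p:main}
Given $A_0=I$, $A_1,\dots,A_L\succeq0$, and $P_0,\dots,P_L>0$, find
\[
V:=\max_Q\ \Wb(Q)\quad\text{subject to}\quad \tr(A_lS)\le P_l,\quad l=0,\dots,L.
\]
\end{Problem}

The single PU problem of \cite{ZXL} has $L=1$ and $A_1=h_oh_o^\dag$, where $h_o$ is the channel to the PU. There $P_0=P_u$ is the power budget and $P_1=P_t$ is the interference limit.

\subsection{Related Work}

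Under a sum power constraint, BC-MAC duality was proved in \cite{VJG,VT}. The proof in \cite{VJG} converts the covariances one user at a time, with a singular value decomposition at each step. Whitening extends it to one positive definite linear constraint. In \cite{ZXL} and its sequel \cite{ZZLXP}, the users are instead split into streams whose signal to interference plus noise ratios (SINRs) are matched.

With several constraints one must also exclude a duality gap. The argument in \cite{ZXL} takes the value of Problem~\ref{p:main} to be the min-max of its Lagrangian, which needs justification for a non-convex problem. The paper \cite{ZZLXP} proceeds through sufficiency of the Karush-Kuhn-Tucker (KKT) conditions. A different line of work rests on Lagrangian minimax duality \cite{Yu,YuLan,HPC,CY,DRU}. One can also convexify by time sharing and separate by a hyperplane. Returning to a single tuple $Q$ then requires a further result, such as the capacity theorem of \cite{WSS}.

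Our starting identity is the weighted minimum mean square error formula for the rate \cite{CACC,SRLH}, written in variables that make it symmetric in the transmitter and the receiver. Absorbing a power constraint into the noise term is also familiar from precoder design \cite{CACC}. The closest use of such an identity that we know is by Shen, Attiah, Chen, and Yu \cite{SACY}. They obtain the dual MAC from the auxiliary variable of the quadratic transform, starting from the least favorable noise formula for the sum capacity. We treat arbitrary weights and start from the rates themselves. We also borrow the decoding order argument of \cite{TH}, and the method of \cite{BS} for differentiating a value function by squeezing it. All of these ingredients are proved below.

\subsection{Contribution}

The main theorem of \cite{ZXL} consists of its Propositions 1, 2, and 5. They correspond to Propositions~\ref{pr:eq}, \ref{pr:dual}, and \ref{pr:alg} here. The simplification has three parts.
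\begin{enumerate}
\item The duality becomes an exchange of two maximizations. It needs no streams, SINR regions, or recursive conversion of covariances.
\item The equivalence of the merged and original problems follows from one two-sided inequality, \eqref{eq:squeeze}. It needs no KKT analysis, minimax theorem, time sharing, or capacity converse.
\item The same inequality makes the outer iteration a descent method, which gives convergence of the covariances to the optimal set.
\end{enumerate}
Beyond linear algebra and calculus, we use only the concavity of $\log|\cdot|$ and the existence of supergradients of a concave function on an open convex set.

\subsection{Organization and Notation}

Section~\ref{s:dual} states the equivalence and proves the duality. Section~\ref{s:mac} studies the MAC value and deduces the equivalence. Section~\ref{s:map} recovers the BC covariances, and Section~\ref{s:alg} treats the iteration. Section~\ref{s:ex} shows why two provisos in our statements are needed, and Section~\ref{s:end} concludes. Two computations are left to the Appendix.

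We write $(\cdot)^\dag$ for the conjugate transpose, $|\cdot|$ for the determinant, $\|\cdot\|$ for the Euclidean or Frobenius norm, and $[\cdot]^+$ for the entrywise positive part. A \emph{solution} of a problem always means a global maximizer.

\section{Equivalence and Duality}\label{s:dual}

\subsection{An Equivalent Problem With One Constraint}

For a nonzero vector $q=(q_0,\dots,q_L)\ge0$, put
\[
P(q):=\sum_lq_lP_l,\qquad B(q):=\frac1{P(q)}\sum_lq_lA_l.
\]
The merged constraint $\sum_lq_l(\tr(A_lS)-P_l)\le0$ reads $\tr(B(q)S)\le1$. As $q$ varies, $B(q)$ ranges over the compact convex set $\cB:=\operatorname{conv}\{A_0/P_0,\dots,A_L/P_L\}$.

\begin{Problem}[Merged BC Problem]\label{p:bc}
Given $B\succeq0$, find
\[
G(B):=\sup_Q\ \Wb(Q)\quad\text{subject to}\quad\tr(BS)\le1.
\]
\end{Problem}

Since $\Wb$ is continuous, making the constraint strict does not change the supremum. A strict constraint survives small changes of $B$. Hence $G$, which may be infinite at singular $B$, is lower semicontinuous.

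\begin{Propo}\label{pr:eq}
We have $V=\min_{B\in\cB}G(B)$. At any minimizer $B$, every solution of Problem~\ref{p:main} solves Problem~\ref{p:bc}. If that minimizer is nonsingular, the two problems have the same solutions.
\end{Propo}

The proof is given at the end of Section~\ref{s:mac}.

\subsection{BC-MAC Duality}

The dual MAC has channels $H_i^\dag$, noise covariance $B\succ0$, and $N_r\times N_r$ input covariances $M_i\succeq0$. Decoding in the reverse of the order $\pi$ gives
\[
r_i^{\mathrm m}=\rho\Big(H_i^\dag M_iH_i,\ B+\sum_{k:\,\pi(k)<\pi(i)}H_k^\dag M_kH_k\Big),
\qquad \Wm_B(M):=\max_\pi\sum_iw_ir_i^{\mathrm m}.
\]

\begin{Problem}[Dual MAC Problem]\label{p:mac}
Maximize $\Wm_B(M)$ subject to $\sum_i\tr M_i\le1$.
\end{Problem}

For $B=B(q)$, multiplying the noise and input covariances by $P(q)$ gives the MAC of \cite{ZXL}, with noise covariance $\sum_lq_lA_l$ and power $P(q)$.

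\begin{Propo}\label{pr:dual}
For every $B\succ0$, the optimal value of Problem~\ref{p:mac} is $G(B)$.
\end{Propo}

\begin{Remark}
For singular $B$, define the MAC rates as their increasing limits under $B+\epsilon I$ as $\epsilon\downarrow0$. The proposition then still holds, because the strict constraint argument above gives $G(B)=\sup_{\epsilon>0}G(B+\epsilon I)$.
\end{Remark}

The proof uses one formula for a single link. Let $J=\max(N_t,N_r)$. For $w>0$ and a $J\times J$ matrix $Y$, define
\[
\phi_w(Y):=\max_C\ \big\{w\log|CC^\dag/w|+wJ-\|C-Y\|^2\big\},
\]
where $C$ runs over invertible $J\times J$ matrices. Replacing $C$ by $C^\dag$ shows that
\begin{equation}\label{eq:sym}
\phi_w(Y^\dag)=\phi_w(Y).
\end{equation}
The next lemma is obtained by completing a square (see Appendix~\ref{a:link}).

\begin{Lemma}\label{l:link}
For an $n\times n$ matrix $Z\succ0$ and $X\in\mathbb C^{n\times J}$,
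\[
w\,\rho(XX^\dag,Z)=\max_{U\in\mathbb C^{n\times J}}\big\{\phi_w(U^\dag X)-\tr(U^\dag ZU)\big\}.
\]
One maximizer satisfies $UU^\dag=w\big(Z^{-1}-(Z+XX^\dag)^{-1}\big)$. The case $X=0$ gives $\phi_w(0)=0$.
\end{Lemma}

\begin{IEEEproof}[Proof of Proposition~\ref{pr:dual}]
Problems~\ref{p:bc} and \ref{p:mac} have solutions by compactness, and their values are positive. Scaling all input covariances up amounts to scaling the noise down, which raises every positive rate. So every solution meets its constraint with equality.

Write $Q_i=T_iT_i^\dag$ and $M_i=U_iU_i^\dag$, where $T_i$ and $U_i$ have $J$ columns and are unconstrained. Put $a=\sum_i\tr M_i$ and $b=\tr(BS)$, and define
\begin{equation}\label{eq:Phi}
\Phi_B(T,U):=\sum_i\phi_{w_i}(U_i^\dag H_iT_i)
-\min_\pi\sum_{\pi(i)<\pi(k)}\|U_i^\dag H_iT_k\|^2-ab.
\end{equation}
For a fixed $\pi$, the subtracted terms can be grouped by $U_i$ or by $T_i$. Their total is
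\[
\sum_i\tr\Big[U_i^\dag\Big(bI+\!\!\sum_{k:\,\pi(k)>\pi(i)}\!\!H_iQ_kH_i^\dag\Big)U_i\Big]
=\sum_i\tr\Big[T_i^\dag\Big(aB+\!\!\sum_{k:\,\pi(k)<\pi(i)}\!\!H_k^\dag M_kH_k\Big)T_i\Big].
\]
With the first grouping, apply Lemma~\ref{l:link} to each $U_i$, taking $X=H_iT_i$. With the second, use \eqref{eq:sym} and apply it to each $T_i$, taking $X=H_i^\dag U_i$. A common scaling of the arguments of $\rho$ leaves it unchanged, so maximizing also over $\pi$ gives
\begin{equation}\label{eq:two}
\max_U\Phi_B(T,U)=\Wb(Q/b)\quad(T\ne0),\qquad
\max_T\Phi_B(T,U)=\Wm_B(M/a)\quad(U\ne0).
\end{equation}
If $T=0$ or $U=0$, then $\Phi_B=0$. Hence both problems have the value $\max_{T,U}\Phi_B(T,U)$.
\end{IEEEproof}

\section{The Value of the Dual MAC Problem}\label{s:mac}

We now let $B$ vary. The function $\Phi_B$ is affine in $B$, which bounds $G$ from below. The MAC supplies a matching bound from above. Put
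\[
Z_j:=B+\sum_{i\le j}H_i^\dag M_iH_i,\qquad j=0,\dots,K.
\]

\begin{Lemma}\label{l:conc}
The order $\pi(i)=i$ is optimal in the MAC, and $G(B)+w_1\log|B|$ is concave on $B\succ0$.
\end{Lemma}

\begin{IEEEproof}
Take any order. Deleting the users $j+1,\dots,K$ cannot lower the remaining rates, whose sum then telescopes. Thus $\sum_{i\le j}r_i^{\mathrm m}\le\log|Z_j|-\log|B|$, with equality for all $j$ when $\pi(i)=i$. Multiply by $\Delta_j:=w_j-w_{j+1}\ge0$, where $w_{K+1}=0$, and add. This proves the first claim, and Proposition~\ref{pr:dual} gives
\begin{equation}\label{eq:convex}
G(B)+w_1\log|B|=\max_{M:\ \sum_i\tr M_i\le1}\ \sum_{j=1}^K\Delta_j\log|Z_j|.
\end{equation}
The sum is jointly concave in $(B,M)$, so its maximum over a fixed convex set of $M$ is concave in $B$.
\end{IEEEproof}

Denote the first order Taylor remainder of $-\log|\cdot|$ by
\[
D(B',B):=\tr\big(B^{-1}(B'-B)\big)-\log|B'|+\log|B|.
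\]

\begin{Lemma}\label{l:grad}
Let $B\succ0$ and let $Q$ be any solution of Problem~\ref{p:bc}. There is $\lambda>0$ such that, for all $B'\succ0$,
\begin{equation}\label{eq:squeeze}
0\ \le\ G(B')-G(B)+\lambda\tr\big((B'-B)S\big)\ \le\ w_1D(B',B).
\end{equation}
In particular, $G$ is differentiable at $B$ with gradient $-\lambda S$.
\end{Lemma}

\begin{IEEEproof}
Factor $Q_i=T_iT_i^\dag$, let $U$ maximize $\Phi_B(T,\cdot)$, and set $\lambda=\sum_i\|U_i\|^2$. By \eqref{eq:two}, $\Phi_B(T,U)=G(B)>0$, so $\lambda>0$. Moreover,
\[
G(B')\ge\Phi_{B'}(T,U)=G(B)-\lambda\tr\big((B'-B)S\big).
\]
Let $Y$ be a Hermitian supergradient at $B$ of the concave function in Lemma~\ref{l:conc}. Then
\[
G(B')\le G(B)+\tr\big((B'-B)Y\big)-w_1\big(\log|B'|-\log|B|\big).
\]
These two bounds are smooth in $B'$ and touch at $B'=B$, so their gradients agree there. Hence $Y=w_1B^{-1}-\lambda S$, and the bounds become \eqref{eq:squeeze}.
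\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{pr:eq}]
A tuple $Q$ is feasible for Problem~\ref{p:main} exactly when $\tr(BS)\le1$ for all $B\in\cB$. Therefore $G\ge V$ on $\cB$.

Let $\epsilon\ge0$. Suppose that $B\succ0$ minimizes $G$ over the convex set $\cB+\epsilon I$, and let $Q$ solve Problem~\ref{p:bc} at $B$. The derivative of $G$ at $B$ toward any $B'\in\cB+\epsilon I$ is nonnegative. By Lemma~\ref{l:grad}, this says that
\[
\tr(B'S)\le\tr(BS)=1.
\]
So $Q$ is feasible for Problem~\ref{p:main}, and $G(B)=\Wb(Q)\le V$.

For $\epsilon>0$ such a minimizer exists by compactness. As $\epsilon\downarrow0$, these minimizers have a limit point in $\cB$, where $G\le V$ by lower semicontinuity. Thus $\min_\cB G=V$. At any minimizer, a solution of Problem~\ref{p:main} is feasible for Problem~\ref{p:bc} and attains its value. The case $\epsilon=0$ above gives the converse at a nonsingular minimizer.
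\end{IEEEproof}

\section{MAC-to-BC Covariance Mapping}\label{s:map}

Let $M$ solve the convex program \eqref{eq:convex}, and factor $M_i=U_iU_i^\dag$. Here $a=1$ and the order $\pi(i)=i$ is optimal. Lemma~\ref{l:link} therefore gives a maximizer $T$ of $\Phi_B(\cdot,U)$ with $T_iT_i^\dag=w_i(Z_{i-1}^{-1}-Z_i^{-1})$. Since $\Phi_B(T,U)=G(B)>0$, the first identity in \eqref{eq:two} shows that
\begin{equation}\label{eq:map}
Q_i=\frac{w_i}{b}\big(Z_{i-1}^{-1}-Z_i^{-1}\big),\qquad
b=\sum_kw_k\tr\big[B\big(Z_{k-1}^{-1}-Z_k^{-1}\big)\big],
\end{equation}
solves Problem~\ref{p:bc}. This difference of inverses is known from \cite{CY,LYCLL}.

\begin{Remark}
The next section allows any solution of Problem~\ref{p:bc}. It thus applies equally to \eqref{eq:map} and to the stream-by-stream mapping of \cite{ZXL,ZZLXP}.
\end{Remark}

\section{Convergence of the Complete Algorithm}\label{s:alg}

Put $g(q):=G(B(q))$. The subgradient iterative power allocation (SIPA) algorithm of \cite{ZXL} starts from some $q^{(1)}\ge0$ with $B(q^{(1)})\succ0$ and repeats two steps.
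\begin{enumerate}
\item Solve \eqref{eq:convex} at $B=B(q^{(n)})$, and map the result to a solution $Q^{(n)}$ of Problem~\ref{p:bc}.
\item Set $d^{(n)}_l=\tr(A_lS^{(n)})-P_l$ and $q^{(n+1)}=[q^{(n)}+t_nd^{(n)}]^+$.
\end{enumerate}
We have written out the projection that keeps $q\ge0$. As in \cite[Proposition 5]{ZXL}, the inner convex program is taken to be solved exactly. Step 1 inverts $B$, so we use the following condition:
\begin{equation}\label{eq:R}
G(B)=\infty\quad\text{for every singular }B\in\cB.\tag{R}
\end{equation}

\begin{Remark}\label{r:R}
Condition \eqref{eq:R} costs no generality in the single PU problem of \cite{ZXL}. If $Bv=0$ and $H_iv\ne0$, then serving only SU$_i$ with $Q_i=svv^\dag$, $s\to\infty$, gives $G(B)=\infty$. With one PU, the only candidate for a singular $B$ is $h_oh_o^\dag/P_t$. So \eqref{eq:R} can fail only if every $H_i$ vanishes on $h_o^\perp$. Those directions then reach no receiver. Deleting them leaves $N_t=1$, where no $B\in\cB$ is singular. With several PUs, only finitely many null spaces occur in $\cB$, so \eqref{eq:R} holds for almost all channels. It holds always if the $H_i$ have no common null vector.
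\end{Remark}

\begin{Propo}\label{pr:alg}
Assume \eqref{eq:R} and fix $q^{(1)}$. There is $\tau>0$ with the following property. Let $t_n>0$ and $\sum_nt_n=\infty$, and suppose that either
\begin{enumerate}
\item[(a)] $t_n\le\tau$ for all $n$, or
\item[(b)] $t_n\to0$ and the algorithm never meets a singular $B$.
\end{enumerate}
Then every step is defined, $q^{(n)}$ converges to a minimizer of $g$, and $\Wb(Q^{(n)})\to V$. The sequence $Q^{(n)}$ is bounded, and all its limit points solve Problem~\ref{p:main}.
\end{Propo}

We first record the effect of one step. The proof, a substitution into \eqref{eq:squeeze}, is in Appendix~\ref{a:step}.

\begin{Lemma}\label{l:step}
Consider a step $q'=[q+td]^+$ from a point with $B(q)\succ0$, and put $\delta=q'\cdot d$. Then
\begin{equation}\label{eq:step}
t\|[d]^+\|^2\le\delta,\qquad 0\le\|q'\|-\|q\|\le t\delta/\|q\|.
\end{equation}
Under \eqref{eq:R}, for all $\gamma,\eta>0$ there are $\tau,c>0$ such that
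\begin{equation}\label{eq:desc}
g(q')\le g(q)-c\,\delta/\|q\|\qquad\text{whenever } g(q)\le\gamma,\ \|q\|\ge\eta,\ t\le\tau.
\end{equation}
\end{Lemma}

\begin{IEEEproof}[Proof of Proposition~\ref{pr:alg}]
(a) Take $\gamma=g(q^{(1)})$ and $\eta=\|q^{(1)}\|$. By induction, \eqref{eq:desc} applies at every step. Thus $B(q^{(n)})$ stays in $\{B\in\cB:G(B)\le\gamma\}$, which is compact by lower semicontinuity and contains no singular matrix by \eqref{eq:R}. In particular, $Q^{(n)}$ is bounded.

Summing \eqref{eq:desc} gives $\sum_n\delta_n/\|q^{(n)}\|<\infty$. By \eqref{eq:step}, $\|q^{(n)}\|$ increases to a finite limit, and hence
\[
\sum_nt_n\|[d^{(n)}]^+\|^2\le\sum_n\delta_n<\infty.
\]
As $\sum_nt_n=\infty$, some subsequence of $Q^{(n)}$ tends to a feasible point of Problem~\ref{p:main}. The nonincreasing sequence $g(q^{(n)})=\Wb(Q^{(n)})\ge V$ therefore tends to $V$.

Let $(\bar q,\bar Q)$ be any limit point of the iterates. Then $B(\bar q)$ is a nonsingular minimizer of $G$ on $\cB$, and $\bar Q$ solves Problem~\ref{p:bc} there. By Proposition~\ref{pr:eq}, $\bar Q$ solves Problem~\ref{p:main}. Finally, the left half of \eqref{eq:squeeze}, with $B=B(q^{(n)})$ and $B'=B(\bar q)$, gives $\bar q\cdot d^{(n)}\ge0$. So $\bar q\cdot q^{(n)}$ is nondecreasing and bounded, as is $\|q^{(n)}\|$. Hence $\|q^{(n)}-\bar q\|^2$ has a limit, which must be zero.

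(b) Suppose that $g(q^{(n)})\to\infty$. Then $\tr S^{(n)}\to\infty$. So there is $\kappa>0$ such that, for large $n$, we have $d^{(n)}_0>0$ and $d^{(n)}_l\le\kappa d^{(n)}_0$ for all $l$. From then on, $q^{(n)}_0$ increases and $q^{(n)}_l-\kappa q^{(n)}_0$ does not. Thus $\tr S^{(n)}\le P(q^{(n)})/q^{(n)}_0$ is bounded, a contradiction.

Hence $g(q^{(n)})\le\gamma$ infinitely often for some $\gamma$. Take the step bound of Lemma~\ref{l:step} for this $\gamma$ and $\eta=\|q^{(1)}\|$. The argument of (a) applies from any such $n$ after which all steps obey that bound.
\end{IEEEproof}

\begin{Remark}
At each limit point, $d\le0$ and $q\cdot d=0$. Hence $q^{(n)}_ld^{(n)}_l\to0$ for every $l$, and the stopping test of \cite{ZXL} is eventually met. The vector $-d$ is called a subgradient in \cite{ZXL}, although $g$ is constant on rays and so is generally not convex. Lemma~\ref{l:grad} gives the exact relation $\nabla g(q)=-\lambda d/P(q)$.
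\end{Remark}

\section{Examples}\label{s:ex}

Propositions~\ref{pr:eq} and \ref{pr:alg} carry provisos, on singular minimizers and on step sizes, that are not written in \cite{ZXL}. Neither can be omitted. In both examples $K=N_r=w_1=1$, $N_t=2$, $h_o=(1,0)^T$, and $P_t=1$.

\begin{example}
Let $H_1=(1,0)$ and $P_u=2$. Then $g(q)=\log\big(2+q_0/(q_0+q_1)\big)$, so the only minimizer is $B=\operatorname{diag}(1,0)$. There $Q_1=\operatorname{diag}(1,s)$ solves Problem~\ref{p:bc} for every $s\ge0$, but it exceeds the power budget when $s>1$. The reduction in Remark~\ref{r:R} removes these extra solutions.
\end{example}

\begin{example}
Let $H_1=(1,1)$, $P_u=10$, and $q^{(1)}=(1,1)$. Condition \eqref{eq:R} holds. The first iterate is $Q_1=\frac{11}{6}vv^\dag$ with $v=(1,2)^T$, so $d^{(1)}=(-\frac56,\frac56)$. The step $t_1=\frac65$ gives $q^{(2)}=(0,2)$, where Problem~\ref{p:bc} is unbounded.
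\end{example}

\section{Conclusions}\label{s:end}

The BC and its dual MAC arise from maximizing the function \eqref{eq:Phi} in its two possible orders. That function is affine in the constraint matrix, and the MAC value is concave in it up to a logarithmic term. These two facts give \eqref{eq:squeeze}, from which both the equivalence and the global convergence stated in \cite{ZXL} follow.

\appendices

\section{Proof of Lemma~\ref{l:link}}\label{a:link}

Put $R=Z+XX^\dag$ and $E=I-X^\dag R^{-1}X=(I+X^\dag Z^{-1}X)^{-1}$. Completing the square gives
\[
\|C-U^\dag X\|^2+\tr(U^\dag ZU)=\|R^{1/2}U-R^{-1/2}XC^\dag\|^2+\tr(CEC^\dag).
\]
For fixed $C$, the best $U$ is therefore $R^{-1}XC^\dag$. With $F=CEC^\dag/w$, what remains to be maximized is
\[
w\big(\log|F|+J-\tr F\big)-w\log|E|.
\]
The bracket is at most zero because $\log x\le x-1$, and it vanishes at $C=\sqrt w\,E^{-1/2}$. So the maximum is $-w\log|E|=w\rho(XX^\dag,Z)$. Since $R^{-1}X=Z^{-1}XE$, this maximizer has $UU^\dag=wZ^{-1}XEX^\dag Z^{-1}=w(Z^{-1}-R^{-1})$. \hfill$\blacksquare$

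\section{Proof of Lemma~\ref{l:step}}\label{a:step}

Let $p=q'-q$. The merged constraint is tight, so $q\cdot d=0$ and $\delta=p\cdot d$. Each $p_l$ lies between $0$ and $td_l$, and equals $td_l$ when $d_l>0$. Hence
\[
t\|[d]^+\|^2\le\delta,\qquad\|p\|^2\le t\delta.
\]
Also $p_l=td_l$ whenever $q'_l>0$, so $q'\cdot p=t\delta$. Thus $\|q'\|^2-\|q\|^2=2t\delta-\|p\|^2$ lies in $[0,2t\delta]$, which proves \eqref{eq:step}.

Now let $g(q)\le\gamma$ and $\|q\|\ge\eta$. The positive constants $c_j$ below depend only on $\gamma$, $\eta$, and the problem data. By \eqref{eq:R} and lower semicontinuity, $B=B(q)$ lies in a fixed compact set of positive definite matrices. So $\|d\|\le c_1$. Taking $B'=2B$ in \eqref{eq:squeeze} gives $\lambda\ge G(B)-G(2B)$. This difference is continuous, and it is positive because a solution at $2B$ leaves slack at $B$. So $\lambda\ge c_2$.

Next take $B'=B(q')$. Then
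\[
B'-B=\frac1{P(q')}\sum_lp_l(A_l-P_lB),\qquad \tr\big((B'-B)S\big)=\frac{\delta}{P(q')}.
\]
In particular, $\|B'-B\|\le c_3\|p\|/\|q\|\le c_3c_1t/\eta$. For all $t$ below a fixed bound we thus have $B'\succeq B/2$ and $P(q')\le c_4\|q\|$, and Taylor's theorem gives
\[
w_1D(B',B)\le c_5\|p\|^2/\|q\|^2\le c_5t\delta/(\eta\|q\|).
\]
The right half of \eqref{eq:squeeze} now yields
\[
g(q')\le g(q)-\Big(\frac{c_2}{c_4}-\frac{c_5t}{\eta}\Big)\frac{\delta}{\|q\|},
\]
which is \eqref{eq:desc} for small enough $\tau$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{ZXL} L. Zhang, Y. Xin, and Y.-C. Liang, ``Weighted sum rate optimization for cognitive radio MIMO broadcast channels,'' arXiv:0804.3453, 2008.

\bibitem{VJG} S. Vishwanath, N. Jindal, and A. Goldsmith, ``Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.

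\bibitem{VT} P. Viswanath and D. Tse, ``Sum capacity of the vector Gaussian broadcast channel and uplink-downlink duality,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.

\bibitem{ZZLXP} L. Zhang, R. Zhang, Y.-C. Liang, Y. Xin, and H. V. Poor, ``On Gaussian MIMO BC-MAC duality with multiple transmit covariance constraints,'' arXiv:0809.4101, 2008.

\bibitem{Yu} W. Yu, ``Uplink-downlink duality via minimax duality,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.

\bibitem{YuLan} W. Yu and T. Lan, ``Transmitter optimization for the multi-antenna downlink with per-antenna power constraints,'' \emph{IEEE Trans. Signal Process.}, vol. 55, 2007.

\bibitem{HPC} H. Huh, H. C. Papadopoulos, and G. Caire, ``Multiuser MISO transmitter optimization for inter-cell interference mitigation,'' arXiv:0909.1344, 2009.

\bibitem{CY} L. Chen and S. You, ``The weighted sum rate maximization in MIMO interference networks: The minimax Lagrangian duality and algorithm,'' arXiv:1309.4034, 2013.

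\bibitem{DRU} A. Dotzler, M. Riemensberger, and W. Utschick, ``Minimax duality for MIMO interference networks,'' \emph{Information}, vol. 7, 2016.

\bibitem{WSS} H. Weingarten, Y. Steinberg, and S. Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.

\bibitem{CACC} S. S. Christensen, R. Agarwal, E. de Carvalho, and J. M. Cioffi, ``Weighted sum-rate maximization using weighted MMSE for MIMO-BC beamforming design,'' \emph{IEEE Trans. Wireless Commun.}, vol. 7, 2008.

\bibitem{SRLH} Q. Shi, M. Razaviyayn, Z.-Q. Luo, and C. He, ``An iteratively weighted MMSE approach to distributed sum-utility maximization for a MIMO interfering broadcast channel,'' \emph{IEEE Trans. Signal Process.}, vol. 59, 2011.

\bibitem{SACY} K. Shen, K. M. Attiah, Y. Chen, and W. Yu, ``Connections between quadratic transform for fractional programming and Schur complement,'' arXiv:2609.21730, 2026.

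\bibitem{TH} D. Tse and S. Hanly, ``Multiaccess fading channels, Part I: Polymatroid structure, optimal resource allocation and throughput capacities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.

\bibitem{BS} L. M. Benveniste and J. A. Scheinkman, ``On the differentiability of the value function in dynamic models of economics,'' \emph{Econometrica}, vol. 47, 1979.

\bibitem{LYCLL} X. Li, S. You, L. Chen, A. Liu, and Y. Liu, ``Dual link algorithm for the weighted sum rate maximization in MIMO interference channels,'' arXiv:1604.00926, 2016.

\end{thebibliography}
\end{document}
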